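\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{observation}[thm]{Observation}
\newtheorem*{structure}{Structure of the article and outline of the proof}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\Ch{\widehat{\mathbb C}}\def\D{\mathbb D}\def\T{\mathbb T}
\def\B{\mathcal B}\def\E{\mathcal E}\def\s{{\underline s}}\def\t{{\underline t}}
\def\phi{\varphi}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\inte}{int}

\title{Mating transcendental entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mating combines two polynomials into a rational map, unless a combinatorial obstruction prevents it. We determine which pairs of hyperbolic transcendental entire functions with finitely many tracts can be mated. This class contains all hyperbolic functions of finite order, and the singular sets may be infinite. The answer does not depend on the dynamics: a mating exists if and only if the functions have the same number of tracts, and gluing the tracts in pairs can produce a punctured sphere. In particular, any two hyperbolic cosine maps can be mated, and every function in the class can be mated with its complex conjugate. On the other hand, some pairs of finite order cannot be mated because of \emph{conformal type}. Moreover, both functions are semiconjugate to each of their matings, whose Julia set is the circle of external addresses modulo \emph{ray equivalence}.
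\end{abstract}

\maketitle

\section{Introduction}

Let $p_1$ and $p_2$ be monic polynomials of degree $d\geq2$ with connected Julia sets. If we add a circle at infinity to each dynamical plane and glue the two closed discs along these circles, we obtain a branched self-covering of the sphere, the \emph{formal mating}. Douady and Hubbard \cite{Dou} discovered that collapsing the external rays often turns this covering into a rational map. For hyperbolic quadratic polynomials, by work of Rees, Shishikura and Tan, this happens exactly when $p_1$ and $p_2$ do not lie in conjugate limbs of the Mandelbrot set \cite{Tan,Shi00}. In particular, such a polynomial cannot be mated with its complex conjugate, unless it has an attracting fixed point. In higher degree there are further obstructions \cite{ST}; see \cite{BEK} for a survey.

It is natural to ask which pairs of transcendental entire functions can be mated. Recall that the \emph{singular set} $S(f)$ of such a function $f$ is the closure of its set of critical and asymptotic values, and that $f$ is in the \emph{Eremenko--Lyubich class} $\B$ if $S(f)$ is bounded \cite{EL}. If in addition every singular value is attracted to an attracting cycle, then $f$ is \emph{hyperbolic}. The \emph{tracts} of $f\in\B$ are the components of $\{|f|>R\}$ for large $R$. By the Denjoy--Carleman--Ahlfors theorem, a function of finite order has finitely many of them.

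We know of no construction in the literature that mates two transcendental entire functions. The closest result is due to Drach, Mukherjee and Pardo-Sim\'on \cite{DMP}, who combine an entire function with a Fuchsian group along a bounded Fatou component. The polynomial theory rests on Thurston's characterisation of rational maps. Transcendental versions of this characterisation are given in \cite{HSS,vS,DD}, and \cite{DD} reports an announced extension to postsingularly finite meromorphic maps. These results concern maps with one essential singularity, under finiteness or bounded geometry hypotheses. A mating may have several essential singularities, and we make no such hypotheses, so we proceed differently.

Let $\T$ be the unit circle, and let $H_1=\D$ and $H_2=\Ch\setminus\overline\D$ be the two hemispheres. The following definition transcribes the polynomial one.

\begin{defn}[Formal matings, matings]\label{def_mating}
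Let $f_1,f_2$ be hyperbolic. For $i=1,2$, let $K_i$ be a finite union of disjoint closed Jordan discs with $S(f_i)\cup f_i(K_i)\subset\inte K_i$. A \emph{formal mating} is a continuous map $G\colon\Ch\setminus E\to\Ch$, where $E\subset\T$ is finite and non-empty and $G(\T\setminus E)\subset\T$, together with orientation-preserving homeomorphisms $\phi_i,\psi_i\colon\C\to H_i$ such that
\begin{itemize}
\item $G\circ\psi_i=\phi_i\circ f_i$;
\item $\phi_i=\psi_i$ on $\overline D$, for some disc $D=\D_R\supset K_1\cup K_2$;
\item $G$ is a covering map over the complement of $K:=\phi_1(K_1)\cup\phi_2(K_2)$.
\end{itemize}
A holomorphic map $g\colon\Ch\setminus\E\to\Ch$ is a \emph{mating} of $f_1$ and $f_2$ if, for some formal mating, there are orientation-preserving homeomorphisms $h_0,h_1$ of $\Ch$ with $\E=h_1(E)$ and
\[g\circ h_1=h_0\circ G,\]
such that $h_0$ and $h_1$ are isotopic relative to a neighbourhood of $K$, and $h_0\circ\phi_i$ is conformal near $K_i$.
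\end{defn}

A mating has one essential singularity for each tract of $f_1$. So for functions with a single tract it is, up to M\"obius conjugacy, a meromorphic function in the plane. Recall that $f$ and $\tilde f$ are \emph{quasiconformally equivalent} if $\theta\circ f=\tilde f\circ\theta'$ for some quasiconformal homeomorphisms $\theta,\theta'$ of $\C$. We write $f^*(z):=\overline{f(\bar z)}$.

\begin{thm}[Matings without obstructions]\label{thm_simple}
Let $f_1,f_2$ be hyperbolic, with finitely many tracts. Suppose that $f_2$ is quasiconformally equivalent to $f_1^*$, or that $f_1$ has one tract and $f_2(z)=e^z+\kappa$. Then $f_1$ and $f_2$ can be mated.

In particular, any two hyperbolic cosine maps $z\mapsto ae^z+be^{-z}$, $ab\neq0$, can be mated. Each of their matings is conjugate to a map $z\mapsto M(\wp(\log z))$, where $M$ is a M\"obius transformation and $\wp$ is a Weierstrass function that has $2\pi i$ as a period.
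\end{thm}

The contrast with polynomials has a simple source. The circles at infinity of two polynomials can be glued in only $d-1$ ways, whereas in infinite degree we can twist them against each other as far as we like.

Theorem~\ref{thm_simple} follows from a necessary and sufficient condition. Suppose that $f_1,f_2\in\B$ have $n$ tracts each. We can glue $\{|f_1|\leq R\}$ to $\{|f_2|\leq R\}$ along their $n$ boundary curves, so that $\arg f_1=-\arg f_2$, and obtain a planar Riemann surface with $n$ ends. We call $f_1$ and $f_2$ \emph{compatible} if this can be done so that every end is a puncture; see Definition~\ref{def_compatible}.

\begin{thm}[Existence of matings]\label{thm_main}
Two hyperbolic transcendental entire functions $f_1,f_2$ with finitely many tracts can be mated if and only if they have the same number of tracts and are compatible. In this case, there are matings $g_k$ and M\"obius transformations $M_k$ such that $g_k\to f_1$ and $M_k\circ g_k\circ M_k^{-1}\to f_2$ locally uniformly in $\C$.
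\end{thm}

Compatibility depends only on the quasiconformal equivalence classes of the two functions. It has no counterpart for polynomials, and it can fail.

\begin{thm}[An obstruction by conformal type]\label{thm_type}
There is a hyperbolic entire function of finite order with two tracts that cannot be mated with any hyperbolic cosine map.
\end{thm}

Finally, we prove the analogue of the Rees--Shishikura theorem \cite{Shi00}: every mating arises by collapsing rays. A formal mating identifies $\T$, minus a countable set, with the external addresses of $f_1$, and in the opposite order with those of $f_2$. See \S\ref{sec_addresses} for addresses, rays and landing points, and \S\ref{sec_normal} for this identification.

\begin{thm}[Semiconjugacy to the mating]\label{thm_semi}
Let $g$ be a mating of $f_1$ and $f_2$. Then there are continuous maps $\Phi_1,\Phi_2\colon\C\to\Ch$ and $\xi\colon\T\to\Ch$ with the following properties.
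\begin{enumerate}[label=(\alph*)]
\item $g\circ\Phi_i=\Phi_i\circ f_i$. The map $\Phi_i$ is a conformal embedding of $F(f_i)$, and
\[F(g)=\Phi_1(F(f_1))\sqcup\Phi_2(F(f_2)),\qquad \Phi_i(J(f_i))\subset J(g)=\xi(\T).\]
In particular, $J(g)$ is connected and locally connected.
\item $\Phi_i$ maps every dynamic ray of $f_i$ with address $x$ to the point $\xi(x)$.
\item For distinct $x,y\in\T$, we have $\xi(x)=\xi(y)$ if and only if there is a finite chain $x=x_0,x_1,\dots,x_N=y$ of bounded addresses in which any two consecutive terms have the same landing point for $f_1$ or for $f_2$.
\end{enumerate}
\end{thm}

If $f_i$ has finite order, then $J(f_i)$ consists of dynamic rays and their landing points. This follows from \cite{RRRS,Rem}, and \cite[Corollary~1.5]{Par} gives a more general statement. In that case Theorem~\ref{thm_semi} describes all identifications made by $\Phi_i$. We do not determine which of the formal matings of a compatible pair are realised.

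\begin{structure}\leavevmode
\begin{itemize}
\item[\S2.] We recall expansion, addresses and landing points for hyperbolic functions.
\item[\S3.] We glue the tracts of $f_1$ and $f_2$ as in the classical plumbing construction. The resulting surface $Y_\tau$ depends on a complex parameter $\tau$ and projects to a sphere plumbed with parameter $e^\tau$.
\item[\S4.] Uniformising $Y_\tau$ gives a second plumbing parameter $a(\tau)$. If $a(\tau)=e^\tau$ and $\Re\tau$ is large, then the projection is close to $f_1$ at one scale and to $f_2$ at another, and a small surgery turns it into a mating. We solve this equation with the modular function, using only that $|a|$ tends to infinity slowly along the real axis.
\item[\S5.] We put formal matings in a normal form that matches the two sets of addresses.
\item[\S6.] We obtain $\Phi_i$ and $\xi$ by pulling back in an expanding metric, as in \cite{Shi00,Rem}. Their fibres are described by homotopy classes of paths, in the spirit of \cite{IS}.
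\end{itemize}
\end{structure}

\subsection*{Basic notation}
We write $\D_R=\{|z|<R\}$, and $\dist$ for the spherical distance unless the points lie in a strip. The Fatou set $F(g)$ is the largest open set on which all iterates of $g$ are defined and form a normal family, and $J(g)$ is its complement. Paths are concatenated from left to right, and homotopies of paths fix the endpoints. The letter $C$ denotes constants whose value may change.

\section{Hyperbolic functions: addresses and landing points}\label{sec_addresses}

Let $f\in\B$ and $S(f)\subset D=\D_R$. Each component of $\{|f|>R\}$ is bounded by a curve that tends to infinity in both directions, and $\log f$ maps it conformally onto $\{\Re\zeta>\log R\}$; see \cite[\S2]{EL}. If there are $n<\infty$ tracts, then $\{|f|\leq R\}$ is homeomorphic to a closed disc minus $n$ boundary points. We call its $n$ ends the \emph{gaps} of $f$.

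\begin{prop}[Expansion, {\cite[\S2]{BFR}, \cite[\S5]{Rem}}]\label{prop_exp}
Let $f$ be hyperbolic. Then there is a finite union $K_f$ of disjoint closed Jordan discs with $S(f)\cup f(K_f)\subset\inte K_f$. For any such set, $F(f)=\bigcup_{m\geq0}f^{-m}(K_f)$, and on $f^{-1}(\C\setminus K_f)$ the map $f$ expands the hyperbolic metric of $\C\setminus K_f$ by a uniform factor greater than one.
\end{prop}

Suppose now that $f$ is hyperbolic and $K_f\subset D$. A \emph{cut} is an arc $\delta$ from $\partial D$ to infinity that meets $\overline D$ only at its initial point, and on which $|f|<R$. There is a cut in every gap. Fix one, and put $W:=\C\setminus(\overline D\cup\delta)$.

\begin{defn}[Addresses and rays]
The \emph{fundamental domains} of $f$ are the components of $f^{-1}(W)$. An \emph{external address} is a sequence $\s=s_0s_1\dots$ of fundamental domains. It is \emph{bounded} if it has finitely many distinct entries. The shift is denoted by $\sigma$.

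A \emph{dynamic ray} is a maximal injective curve $\Gamma\colon(0,\infty)\to\C$ such that $f^m(\Gamma(t))\to\infty$ as $t\to\infty$ for each $m\geq0$, and $f^m\to\infty$ uniformly on each tail $\Gamma([t,\infty))$. For large $t$, each curve $f^m(\Gamma([t,\infty)))$ lies in a single fundamental domain $s_m$. The sequence $\s$ is the \emph{address} of $\Gamma$.
\end{defn}

We call a point \emph{far} if it can be joined to infinity within $W\setminus f(\overline D)$. All preimages of a far point lie in $W$. If $\Gamma$ is a dynamic ray and $t$ is large, then all iterates of $\Gamma(t)$ are far.

\begin{defn}[Landing points]\label{def_landing}
Fix a far point $b$. For each fundamental domain $s$, let $b_s$ be the preimage of $b$ in $s$, and let $p_s$ be a path in $W$ from $b$ to $b_s$. Given an address $\s$, define paths $P^m(\s)$ starting at $b$ as follows. The path $P^0(\s)$ is constant, and $P^{m+1}(\s)$ is $p_{s_0}$ followed by the lift of $P^m(\sigma\s)$ that starts at $b_{s_0}$. Let $z^m(\s)\in f^{-m}(b)$ be the endpoint of $P^m(\s)$. If $\s$ is bounded, then by Proposition~\ref{prop_exp} these points converge. Their limit $z(\s)$ is the \emph{landing point} of $\s$.
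\end{defn}

This is the usual description of landing points by a coding tree; compare \cite{BK,BR}. It makes sense whether or not $f$ has dynamic rays.

\section{The glued surface}\label{sec_surface}

In this section $f_1,f_2\in\B$ have $n<\infty$ tracts each, and need not be hyperbolic. Let $R=e^\rho$ be so large that $\D_R$ contains $S(f_i)$ and $f_i(0)$ for $i=1,2$. Label the components of $\{|f_i|>R\}$ as $T_{i,1},\dots,T_{i,n}$, anticlockwise for $i=1$ and clockwise for $i=2$. We call such a labelling a \emph{matching}. Choose branches $L_{i,j}$ of $\log f_i$ on $T_{i,j}$.

For $\Re\tau>2\rho$, let $U_i:=\{\log|f_i|<\Re\tau-\rho\}$. We define $Y_\tau$ to be the Riemann surface obtained from the disjoint union of $U_1$ and $U_2$ by identifying $z\in U_1\cap T_{1,j}$ with $w\in U_2\cap T_{2,j}$ whenever
\[L_{1,j}(z)+L_{2,j}(w)=\tau .\]
It consists of the two closed sets $\Omega_i:=\{|f_i|\leq R\}$ and $n$ open strips, each equal to $\{\rho<\Re\zeta<\Re\tau-\rho\}$ in the coordinate $\zeta=L_{1,j}$. The formulas
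\[\pi_\tau=f_1\ \text{ on }U_1,\qquad \pi_\tau=e^\tau/f_2\ \text{ on }U_2\]
define a holomorphic map $\pi_\tau\colon Y_\tau\to\Ch$, which is a covering away from $S(f_1)\cup e^\tau/S(f_2)$. Since the matching reverses the cyclic order, $Y_\tau$ is homeomorphic to a sphere minus $n$ points. Together with these points, the $n$ central lines of the strips form a Jordan curve.

\begin{observation}[Changing the parameter]\label{obs_shear}
Consider the map $Y_\tau\to Y_{\tau'}$ that is the identity on $\Omega_1$ and $\Omega_2$, and is given on each strip by
\[\zeta\mapsto\zeta+c\,(\Re\zeta-\rho),\qquad c=\frac{\tau'-\tau}{\Re\tau-2\rho}.\]
It is a quasiconformal homeomorphism. Its Beltrami coefficient on the strips is $c/(2+c)$, which depends holomorphically on $\tau'$. Changing a branch $L_{i,j}$ amounts to changing $\tau$ on one strip only. Hence, up to quasiconformal homeomorphism, $Y_\tau$ depends only on $f_1$, $f_2$ and the matching.
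\end{observation}

\begin{defn}[Compatible functions]\label{def_compatible}
We say that $f_1$ and $f_2$ are \emph{compatible} if, for some matching, $Y_\tau$ is conformally a sphere with $n$ punctures.
\end{defn}

\begin{prop}[Compatible pairs]\label{prop_compatible}
Compatibility is preserved when $f_1$ or $f_2$ is replaced by a quasiconformally equivalent function. Every $f\in\B$ with finitely many tracts is compatible with $f^*$, and if $f$ has one tract, then it is compatible with $\exp$.
\end{prop}

\begin{proof}
Let $\theta\circ f_1=\tilde f_1\circ\theta'$. Modify $\theta$ outside a disc containing $S(f_1)$, so that it stays quasiconformal and is the identity near infinity. The modification lifts to each tract, and so we may change $\theta'$ accordingly. For large $R$ and suitable branches, $\theta'$ now preserves the coordinates $L_{1,j}$. Together with the identity on $U_2$, it gives a quasiconformal map between the two glued surfaces. The same argument applies to $f_2$.

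For the pair $(f,f^*)$, take $\tau$ real and match each tract with its mirror image, using conjugate branches. Then $Y_\tau$ is the double of $V=\{\log|f|<\tau/2\}$ across its $n$ boundary curves. The boundary of $V$ in $\Ch$ is locally connected, so a Riemann map $\D\to V$ extends continuously to $\T$. The boundary curves correspond to $n$ open arcs. The rest of $\T$ is mapped to $\infty$, hence contains no arc, and so consists of $n$ points. Thus the double is a sphere with $n$ punctures.

For the pair $(f,\exp)$, the map $w\mapsto L_{1,1}^{-1}(\tau-w)$ identifies $U_2$ with the tract of $f$. So $Y_\tau$ is conformally $\C$.
\end{proof}

The next example adapts a classical phenomenon in the type problem for welded strips; compare \cite{Oik}.

\begin{prop}[An incompatible pair]\label{prop_incompatible}
There is $f\in\B$ of finite order, with two tracts, that is not compatible with $\cosh$.
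\end{prop}

\begin{proof}
For $c>0$, let
\[A_2(c)=\{|\arg z|<\pi/4,\ \Re z^2>c\},\qquad A_3(c)=\{|\arg(-z)|<\pi/6,\ \Re(-z^3)>c\}.\]
We apply Bishop's theorem on models \cite[Theorem~1.1]{Bis} to $A_2(1)\cup A_3(1)$. It provides $f\in\B$ and a quasiconformal map $\theta$ of $\C$ such that $f\circ\theta$ equals $\exp(z^2)$ on $A_2(3)$, equals $\exp(-z^3)$ on $A_3(3)$, and has modulus at most $e^3$ elsewhere. So $f$ has two tracts. It has finite order because quasiconformal maps are H\"older continuous at infinity.

As $\cosh$ is even, the two matchings give the same surface. Let $\tau=2c$ be real and large. Then $Y_\tau$ is quasiconformally homeomorphic to the surface glued from
\[Z_1=\C\setminus(A_2(c)\cup A_3(c))\qquad\text{and}\qquad Z_2=\{|\cosh w|\leq e^c\}.\]
Here a point of $\partial Z_1$ at which $\Im z^2$, respectively $\Im(-z^3)$, equals $p$ is glued to the point of the corresponding side of $Z_2$ at which $\arg\cosh w=-p$. We use the branches of the argument that vanish on the real axis.

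Consider the end of this surface formed by the upper end of $Z_1$ and one end of the vertical strip $Z_2$. It has two seams, one on $\partial A_2(c)$ and one on $\partial A_3(c)$. On $\partial A_d(c)$ we have $|z|^{2d}=c^2+p^2$, and so
\begin{equation}\label{eq_seam}
\log\log|z|=\log\log(c^2+p^2)-\log(2d).
\end{equation}
By symmetry, the two boundary points of $Z_2$ at height $y=\Im w$ have the same value of $|p|$. This value $p(y)$ equals $|y|+O(1)$ and has bounded derivative. On our end, define
\[v=\log\log|z|\ \text{ in }Z_1,\qquad v=\log\log(c^2+p(y)^2)-\log4\ \text{ in }Z_2.\]
By \eqref{eq_seam}, $v$ is continuous across one seam and jumps by the constant $\log(3/2)$ across the other. Hence $dv$ is a closed form with a non-zero period around the end. It is square-integrable, because both $\int^\infty(r\log^2r)^{-1}dr$ and $\int^\infty(y\log y)^{-2}dy$ converge. A punctured disc carries no such form, by the Cauchy--Schwarz inequality on concentric circles. So this end is not a puncture.
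\end{proof}

\section{Existence of matings}\label{sec_existence}

Let $f_1,f_2$ be hyperbolic and compatible. We keep the notation of \S\ref{sec_surface}, with a matching as in Definition~\ref{def_compatible}, and we take $R$ so large that $K_1\cup K_2\subset D=\D_R$. Let $o_i$ be the origin of $U_i$. It lies in the interior of $\Omega_i$, and hence outside the strips.

There is a unique conformal isomorphism $u_\tau$ from $Y_\tau$ onto a sphere with $n$ punctures such that $u_\tau(o_1)=0$, $u_\tau'(o_1)=1$ and $u_\tau(o_2)=\infty$. Define $a(\tau)\neq0$ and $v_\tau\colon U_2\to\C$ by
\[u_\tau(w)=\frac{a(\tau)}{w}+O(1)\quad\text{as }w\to o_2,\qquad v_\tau:=\frac{a(\tau)}{u_\tau}.\]

\begin{lemma}[Estimates for the uniformisation]\label{lem_unif}
The function $a$ is holomorphic in $\{\Re\tau>2\rho\}$. As $\Re\tau\to\infty$, both $u_\tau|_{U_1}$ and $v_\tau$ converge to the identity, locally uniformly in $\C$. As $x\to+\infty$ along the real axis, $|a(x)|\to\infty$ and $|a(x)|=O(x^8)$.
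\end{lemma}

\begin{proof}
Fix $\tau$. In the coordinates $u_\tau$ and $u_{\tau'}$, the map of Observation~\ref{obs_shear} extends to a quasiconformal homeomorphism of $\Ch$. It is conformal near $0$ and $\infty$, it is tangent to the identity at $0$, and it is asymptotic to $z\mapsto a(\tau')z/a(\tau)$ at $\infty$. Its Beltrami coefficient is holomorphic in $\tau'$, and so $a$ is holomorphic by the Ahlfors--Bers theorem.

For any $r>0$, we have $\D_r\subset U_i$ once $\Re\tau$ is large. The maps $u_\tau|_{U_1}$ and $v_\tau$ are univalent, omit $\infty$, and are tangent to the identity at $0$. Koebe's distortion theorem gives the claimed convergence. Also, $u_\tau(U_1)\supset\D_{r/4}$. If $w_0\neq0$ is a fixed point of $\Omega_2$, then $w_0\notin U_1$, and so $|a(\tau)|\geq(r/4)|v_\tau(w_0)|$. Hence $|a(x)|\to\infty$.

For the upper bound, regard $u_x$ as a function of $\zeta$ on the first strip $\Sigma$. It is univalent and omits $0$ and $\infty$, so $|u_x'/u_x|\leq4/\dist(\zeta,\partial\Sigma)$ by Koebe's theorem. Integrating along the real segment from $\rho+1$ to $x-\rho-1$, we get
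\[|u_x(x-\rho-1)|\leq x^8\,|u_x(\rho+1)|.\]
The endpoints of this segment correspond to the points $z_i=L_{i,1}^{-1}(\rho+1)\neq0$, which do not depend on $x$. Thus $u_x(\rho+1)\to z_1$ and $u_x(x-\rho-1)\sim a(x)/z_2$, and the bound follows.
\end{proof}

\begin{lemma}[The closing equation]\label{lem_closing}
The equation $a(\tau)=e^\tau$ has solutions with arbitrarily large real part.
\end{lemma}

\begin{proof}
Otherwise, $A(\tau):=a(\tau)e^{-\tau}$ omits $0$ and $1$ in some half-plane $\{\Re\tau>x_0\}$. Then $A=\lambda\circ\omega$, where $\omega$ is holomorphic with values in the upper half-plane, and $\lambda$ is the elliptic modular function. Recall that $\lambda(\omega)\sim16e^{i\pi\omega}$ as $\Im\omega\to\infty$. By Lemma~\ref{lem_unif}, $A(x)\to0$ as $x\to+\infty$, so we can choose the lift $\omega$ with $\Im\omega(x)\to\infty$. Then
\begin{equation}\label{eq_modular}
\pi\Im\omega(x)=x-\log|a(x)|+O(1).
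\end{equation}
Since $\Im\omega$ is a positive harmonic function in the half-plane, Harnack's inequality shows that $\Im\omega(x)/(x-x_0)$ is non-increasing. By \eqref{eq_modular} and Lemma~\ref{lem_unif}, its limit is $1/\pi$. Therefore $\pi\Im\omega(x)\geq x-x_0$ for all $x>x_0$. Now \eqref{eq_modular} shows that $|a(x)|$ is bounded above, which contradicts Lemma~\ref{lem_unif}.
\end{proof}

\begin{prop}[Compatible functions can be mated]\label{prop_sufficient}
There are matings $g_k$ of $f_1$ and $f_2$ that converge as described in Theorem~\ref{thm_main}.
\end{prop}

\begin{proof}
Let $\tau$ satisfy $a(\tau)=e^\tau=:t$, with $\Re\tau$ large. Choose smooth functions $\eta_i\colon\C\to[0,1]$, independent of $\tau$, that equal $1$ near $K_i$ and have compact support in $D\cap f_i^{-1}(\inte K_i)$. Define $\tilde u\colon Y_\tau\to\Ch$ by
\[\tilde u=u_\tau+\eta_1\,(z-u_\tau)\ \text{ on }U_1,\qquad t/\tilde u=v_\tau+\eta_2\,(w-v_\tau)\ \text{ on }U_2.\]
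The two formulas agree on the strips because $a(\tau)=t$. By Lemma~\ref{lem_unif}, $\tilde u$ is a diffeomorphism onto $u_\tau(Y_\tau)$, and its Beltrami coefficient tends to zero uniformly as $\Re\tau\to\infty$.

Let $\tilde g:=\pi_\tau\circ\tilde u^{-1}$ and $K':=K_1\cup t/K_2$. Near $K_1$ we have $\tilde g=f_1$, and near $t/K_2$ we have $\tilde g(z)=t/f_2(t/z)$. So $\tilde g$ is holomorphic near $K'$ and maps $K'$ into its interior. Moreover, every point at which $\tilde g$ is not holomorphic is mapped into $K'$. We follow Shishikura's surgery principle \cite{Shi87}. Pull back the standard conformal structure from $K'$ under the iterates of $\tilde g$, and use the standard structure at all remaining points. The result is invariant, is standard near $K'$, and has dilatation at most that of $\tilde u$. Let $h_0$ be the quasiconformal map that straightens it and fixes $0,1,\infty$. Then $g:=h_0\circ\tilde g\circ h_0^{-1}$ is holomorphic.

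As $\Re\tau\to\infty$, both $h_0$ and $w\mapsto h_0(t)/h_0(t/w)$ converge to the identity. By Lemma~\ref{lem_unif}, $g$ converges to $f_1$, and its conjugate by $z\mapsto h_0(t)/z$ converges to $f_2$.

It remains to exhibit a formal mating. After a rescaling, we may use the circle $\gamma=\{|z|=|t|^{1/2}\}$ in place of $\T$. Let $\phi_1$ be a radial homeomorphism from $\C$ onto the disc bounded by $\gamma$ that is the identity on a disc containing $\overline D\cup f_1(\overline D)\cup f_2(\overline D)$. Put $\phi_2=t/\phi_1$. Lifting $\phi_1$ under $f_i$ gives a homeomorphism
\[\tilde\phi_i\colon\C\to\{|f_i|<|t|^{1/2}\}\subset U_i\]
that is the identity on $\overline D$ and satisfies $\pi_\tau\circ\tilde\phi_i=\phi_i\circ f_i$.

In the coordinates $z$ and $w=t/z$, the map $\tilde u$ is $C^1$-close to the identity on $\overline{\D_{2R}}$, and equals the identity near $K_i$. Using a cut-off, we find a homeomorphism $\Theta$ of $\Ch$, isotopic to the identity relative to a neighbourhood of $K'$, such that
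\[\Theta\circ\phi_i=\tilde u\circ\tilde\phi_i\quad\text{on }\overline D,\qquad i=1,2.\]
The closure $\gamma'$ of $\tilde g^{-1}(\gamma)$ is a Jordan curve through the $n$ punctures. Both $\gamma'$ and $\Theta(\gamma)$ separate the two discs $\Theta(\phi_i(\overline D))$. After an isotopy in the annulus between these discs, we may assume that $\Theta(\gamma)=\gamma'$. Then $G:=\tilde g\circ\Theta$ is a formal mating, with $\psi_i:=\Theta^{-1}\circ\tilde u\circ\tilde\phi_i$. The maps $h_0$ and $h_1:=h_0\circ\Theta$ are as required in Definition~\ref{def_mating}.
\end{proof}

\begin{observation}[Strips of a formal mating]\label{obs_strips}
Let $G$ be any formal mating, and let $A$ be the open annulus between $\phi_1(\overline D)$ and $\phi_2(\overline D)$. Each component of $G^{-1}(A)$ is a strip that covers $A$ universally. It consists of one arc of $\T\setminus E$ and, for each $i$, the image under $\psi_i$ of one tract of $f_i$. So $f_1$ and $f_2$ both have $\#E$ tracts, and the strips define a matching. The points of $E$ correspond to the gaps of $f_i$: the image under $\psi_i$ of a cut ends at the corresponding point of $E$.
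\end{observation}

\begin{prop}[Compatibility is necessary]\label{prop_necessary}
If $f_1$ and $f_2$ have a mating $g$, then they have the same number of tracts and are compatible.
\end{prop}

\begin{proof}
Use the matching of Observation~\ref{obs_strips}, and let $t=e^\tau$ be large. Choose a homeomorphism $\theta$ of $\Ch$ that equals $h_0\circ\phi_1$ on $\overline D$ and $z\mapsto h_0(\phi_2(t/z))$ on $t/\overline D$. On $f_i^{-1}(\overline D)\subset Y_\tau$, the map $\tilde\theta:=h_1\circ\psi_i$ satisfies $g\circ\tilde\theta=\theta\circ\pi_\tau$. Starting from the side of $f_1$, this lift extends across each strip. On the far side it agrees with $h_1\circ\psi_2$ up to a deck transformation, which we remove by changing the branch $L_{2,j}$. We obtain a homeomorphism $\tilde\theta\colon Y_\tau\to\Ch\setminus\E$ that lifts $\theta$.

As $\theta$ is conformal near $K_1\cup t/K_2$, it is isotopic to a quasiconformal map, relative to a neighbourhood of this set. Both $\pi_\tau$ and $g$ are coverings wherever the isotopy moves points, so the isotopy lifts. Hence $Y_\tau$ is quasiconformally homeomorphic to $\Ch\setminus\E$, and all its ends are punctures.
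\end{proof}

\section{Formal matings in normal form}\label{sec_normal}

From now on, $g$ is an arbitrary mating of $f_1$ and $f_2$, and $n=\#E$. Our model for the dynamics on $\T$ is
\[B(e^{i\alpha}):=\exp\bigl(-4i\cot(n\alpha/2)\bigr).\]
It is undefined at the $n$-th roots of unity. On each arc between them it is an orientation-preserving universal covering of $\T$, and it expands arc length by a factor of at least $2$.

\begin{prop}[Normal form]\label{prop_normal}
We can choose the data in Definition~\ref{def_mating}, and cuts $\delta_i$ for $f_i$, so that $G=B$ on $\T$, that $\phi_i=\psi_i$ on $\overline D\cup\delta_i$, and that $\phi_i(\delta_i)$ ends at the point $1$.
\end{prop}

\begin{proof}
Suppose that $\chi$ is a homeomorphism of $\Ch$ that preserves $\T$ and is isotopic to the identity relative to $\phi_1(\overline D)\cup\phi_2(\overline D)$. Then we may replace $(G,\psi_i,h_1)$ by $(G\circ\chi,\chi^{-1}\circ\psi_i,h_1\circ\chi)$. Any orientation-preserving homeomorphism of $\T$ extends to such a map, and so we can arrange that $G=B$ on $\T$. By Observation~\ref{obs_strips}, there are cuts $\delta_i$ such that $\psi_i(\delta_i)$ ends at $1$.

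Next, choose a homeomorphism $\omega$ of $\C$ that is the identity on a Jordan disc containing $\overline D\cup f_i(\overline D)$, such that $\phi_i(\omega(\delta_i))$ ends at $1$ and is homotopic to $\psi_i(\delta_i)$ in the annulus $\overline{H_i}\setminus\phi_i(D)$. It lifts under $f_i$ to a homeomorphism $\tilde\omega$ that is the identity on $\overline D\cup\delta_i$. Replace $(\phi_i,\psi_i)$ by $(\phi_i\circ\omega,\psi_i\circ\tilde\omega)$.

The arcs $\phi_i(\delta_i)$ and $\psi_i(\delta_i)$ are now homotopic in the annulus, and hence isotopic relative to its boundary. One more replacement by a map $\chi$, this time equal to the identity on $\T$, completes the proof.
\end{proof}

We fix this normal form. Let $W_i=\C\setminus(\overline D\cup\delta_i)$ and
\[N_i:=\phi_i(W_i)\cup(\T\setminus\{1\}).\]
Thus $N_i$ is a slit annulus, and is simply connected. If $z$ is a far point for $f_i$, then $\phi_i(z)$ can be joined to any point of $\T\setminus\{1\}$ within $N_i\setminus\phi_i(f_i(\overline D))$.

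\begin{observation}[The circle of addresses]\label{obs_circle}
Call the components of $B^{-1}(\T\setminus\{1\})$ \emph{letters}. Each component of $G^{-1}(N_i)$ is the union of one letter and the image under $\psi_i$ of one fundamental domain of $f_i$. We use this to identify the letters with the fundamental domains of $f_1$, and with those of $f_2$. The first identification preserves the cyclic order and the second reverses it.

Call $x\in\T$ \emph{regular} if $B^m(x)\notin E$ for all $m\geq0$. All but countably many points are regular. The closure of a letter does not meet $E$, and $B$ is expanding. Hence every sequence of letters is the itinerary of exactly one regular point. In this way the regular points are the external addresses of both $f_1$ and $f_2$, and $B$ acts as the shift. The letters accumulate only at $E$, so an address is bounded if its orbit stays away from $E$.
\end{observation}

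\section{The semiconjugacy}\label{sec_semi}

Let $X_0:=\Ch\setminus K$ and $X:=h_0(X_0)$. The map $g\colon g^{-1}(X)\to X$ is a covering. Since $g$ maps $h_0(K)$ into its interior, $g^{-1}(X)$ is relatively compact in $X$. So $g$ expands the hyperbolic metric of $X$ on $g^{-1}(X)$ by a factor of at least some $\Lambda>1$.

For a path $c$ in $X$, its \emph{size} $|c|$ is the length of the hyperbolic geodesic homotopic to $c$. For a path $c$ in $X_0$, we put $|c|:=|h_0(c)|$. The spherical distance between the endpoints of a path in $X$ is at most $C|c|$, and every lift of $c$ under $g^m$ has size at most $\Lambda^{-m}|c|$. All paths in $N_i$ have uniformly bounded size, because the slit annulus is a continuous image of a compact rectangle in $X_0$.

\subsection*{Convergence to the semiconjugacy}

Let $(h_t)_{0\leq t\leq1}$ be an isotopy as in Definition~\ref{def_mating}. By lifting, it extends to a family of homeomorphisms $(h_t)_{t\geq0}$ of $\Ch$ with $g\circ h_{t+1}=h_t\circ G$ and $h_t|_E=h_1|_E$ for $t\geq1$. By the Alexander trick, there is also an isotopy $(\psi_i^t)_{0\leq t\leq1}$ from $\phi_i$ to $\psi_i$ relative to $\overline D\cup\delta_i$. Under it, points of $W_i$ move within $N_i$. It extends by lifting to homeomorphisms $\psi_i^t\colon\C\to H_i$, $t\geq0$, with $G\circ\psi_i^{t+1}=\psi_i^t\circ f_i$. We put
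\[\Phi_i^t:=h_t\circ\psi_i^t,\qquad\text{so that}\qquad g\circ\Phi_i^{t+1}=\Phi_i^t\circ f_i.\]

\begin{lemma}[The limit maps]\label{lem_limit}
The maps $h_m|_\T$ and $\Phi_i^m$ converge uniformly, with error at most $C\Lambda^{-m}$, to maps $\xi$ and $\Phi_i$ that satisfy Theorem~\ref{thm_semi}(a). Moreover, $g\circ\xi=\xi\circ B$ on $\T\setminus E$, and a point that is not regular is the only point in its fibre under $\xi$.
\end{lemma}

\begin{proof}
Each path $t\mapsto h_t(z)$, $0\leq t\leq1$, is constant or belongs to a compact family of paths in $X$. With the remark on paths in $N_i$, it follows that each path $t\mapsto\Phi_i^t(z)$, $0\leq t\leq1$, is constant or has size at most $C$. For $m\leq t\leq m+1$, the paths of both kinds are constant or are lifts of these under $g^m$. Hence
\begin{equation}\label{eq_tracks}
\text{these paths are constant or have size at most }C\Lambda^{-m}.
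\end{equation}
This gives the convergence. Lifts of paths of finite length do not reach $\E$. So $\Phi_i(\C)$ and $\xi(\T\setminus E)$ avoid $\E$, and the functional equations pass to the limit.

On $f_i^{-m}(K_i)$ we have $\Phi_i=\Phi_i^k$ for all $k\geq m$. The homeomorphism $\Phi_i^m$ maps $f_i^{-m}(\inte K_i)$ onto $g^{-m}(h_0(\phi_i(\inte K_i)))$, and it is conformal there because it lifts a conformal map. So $\Phi_1$ and $\Phi_2$ map the two Fatou sets conformally onto disjoint open sets, whose union is $\mathcal A:=\bigcup_m g^{-m}(h_0(K))\subset F(g)$. An orbit outside $\mathcal A$ either reaches $\E$, or stays in a compact subset of $X$ and is expanded. Hence $\mathcal A=F(g)$.

The sets $h_m(\T)$ and $\Phi_i^m(J(f_i))$ avoid $g^{-m}(h_0(K))$, so $\xi(\T)$ and $\Phi_i(J(f_i))$ lie in $J(g)$. Conversely, let $w\in J(g)$. If the orbit of $w$ reaches $\E$, then $w\in h_m(\T)$ for all large $m$. Otherwise, join $g^m(w)$ to $h_0(\T)$ by a path of bounded size and lift it; this gives $\dist(w,h_m(\T))\leq C\Lambda^{-m}$. In both cases, $w\in\xi(\T)$.

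Finally, $x$ is not regular if and only if the orbit of $\xi(x)$ reaches $\E$. For such $x$ we have $\xi(x)=h_m(x)$ for all large $m$, and $h_m$ is injective. This proves the last claim.
\end{proof}

\subsection*{Rays and landing points}

In this subsection we fix $i$ and omit it from the notation. Let $c$ be a path in $\overline H\setminus K$ from $\phi(f(z))$ to a point of $\T$. Its \emph{pull-back at $z$} is the path $t\mapsto\psi^t(z)$, $0\leq t\leq1$, followed by the lift of $c$ under $G$ that starts at $\psi(z)$. It joins $\phi(z)$ to a point of $\T$.

If $c$ starts at $\phi(f^m(z))$, we can pull it back $m$ times along the orbit of $z$. The result ends at the same point $x\in\T$ as the lift of $c$ under $G^m$ that starts at $\psi^m(z)$. The homeomorphism $h_m$ carries this lift to a lift of $h_0(c)$ under $g^m$. Hence
\begin{equation}\label{eq_foot}
\dist(\Phi(z),\xi(x))\leq C\Lambda^{-m}(1+|c|).
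\end{equation}

\begin{observation}[Pull-backs in the slit annulus]\label{obs_slit}
Suppose that $c$ lies in $N\setminus\phi(f(\overline D))$. Then its lifts avoid $\psi(\overline D\cup\delta)$ and the point $1$. So its pull-back at $z$ lies in $N$, and ends in the letter that corresponds to the fundamental domain containing $z$.
\end{observation}

Let $b$ be the base point from Definition~\ref{def_landing}, and let $\ell$ be a path in $N\setminus\phi(f(\overline D))$ from $\phi(b)$ to $-1$. For an address $\s$, let $x^m(\s)$ be the point of $B^{-m}(-1)$ whose itinerary starts with $s_0\dots s_{m-1}$.

\begin{lemma}[Images of rays and landing points]\label{lem_rays}
Let $\s$ be an address, and let $x\in\T$ be the corresponding regular point.
\begin{enumerate}[label=(\alph*)]
\item $\Phi$ maps every dynamic ray with address $\s$ to $\xi(x)$.
\item The lift of $\ell$ under $G^m$ that starts at $\psi^m(z^m(\s))$ ends at $x^m(\s)$.
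\item If $\s$ is bounded, then $\Phi(z(\s))=\xi(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=\Gamma(t)$ lie on such a ray, with $t$ so large that each $f^m(z)$ is far and lies in $s_m$. Join $\phi(f^m(z))$ to $B^m(x)$ by a path $c_m$ in $N\setminus\phi(f(\overline D))$. Since $N$ is simply connected, Observation~\ref{obs_slit} shows that the pull-back of $c_{m+1}$ at $f^m(z)$ is homotopic to $c_m$. So the $m$-fold pull-back of $c_m$ ends at $x$, and $\Phi(z)=\xi(x)$ by \eqref{eq_foot}.

For an arbitrary tail of $\Gamma$, this argument applies to all points of its image under $f^m$ when $m$ is large. So $g^m\circ\Phi$ is constant on the tail. As $g^m$ has countable fibres, $\Phi$ is constant on the tail too. This proves (a).

Let $Q^m(\s)$ be the arc of $\T\setminus\{1\}$ from $-1$ to $x^m(\s)$. To prove (b), we show that the $m$-fold pull-back of $\ell$ along the orbit of $z^m(\s)$ is homotopic to
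\begin{equation}\label{eq_coding}
\phi(P^m(\s))^{-1}\cdot\ell\cdot Q^m(\s).
\end{equation}
For $m=1$ this follows from Observation~\ref{obs_slit}. Assume that it holds for $m$ and $\sigma\s$. Let $\tilde P$ and $\tilde Q$ be the lifts of $P^m(\sigma\s)$ and $Q^m(\sigma\s)$ that start at $b_{s_0}$ and $x^1(\s)$. Using the isotopy from $\phi$ to $\psi$ along $\tilde P$, we see that the next pull-back is homotopic to $\phi(\tilde P)^{-1}$, followed by the pull-back of $\ell$ at $b_{s_0}$, followed by $\tilde Q$. By the case $m=1$, it is homotopic to
\[\phi(\tilde P)^{-1}\cdot\phi(p_{s_0})^{-1}\cdot\ell\cdot Q^1(\s)\cdot\tilde Q .\]
Since $\tilde Q$ lies in the letter $s_0$, this is \eqref{eq_coding} for $m+1$ and $\s$.

Finally, (c) follows from (b) and \eqref{eq_foot}, because $z^m(\s)\to z(\s)$ and $x^m(\s)\to x$.
\end{proof}

\begin{lemma}[Bounded paths in one hemisphere]\label{lem_hemisphere}
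Let $x\neq y$ be regular points, with addresses $\s$ and $\t$. Suppose that $\beta_m$, $m\geq0$, are paths in $\overline H\setminus K$ from $B^m(x)$ to $B^m(y)$, of uniformly bounded size, and that $\beta_m$ is homotopic in $X_0$ to a lift of $\beta_{m+1}$ under $G$. Then $\s$ and $\t$ are bounded, and $z(\s)=z(\t)$.
\end{lemma}

\begin{proof}
The lift of $\beta_m$ under $G^m$ that starts at $x$ ends at $y$. Close $\beta_m$ up to a loop $\hat\beta_m$ based at $-1$, using arcs of $\T\setminus\{1\}$. These loops have bounded size, so they represent finitely many classes in $\pi_1(X_0,-1)$.

Suppose that every $\beta_m$ is homotopic to a path in $\T$. Then these paths can be chosen with bounded arc length. Lifting them gives $|x-y|\leq C2^{-m}$ for all $m$, which is impossible. If $\beta_{m+1}$ is homotopic into $\T$, then so is $\beta_m$. Hence no $\beta_m$ with large $m$ is homotopic into $\T$.

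The path $h_1(\beta_m)$ is homotopic to a path of bounded length in the hyperbolic metric of $g^{-1}(X)$. This metric is complete, and $\E$ lies on the boundary of $g^{-1}(X)$. So if an endpoint of $\beta_m$ were close enough to $E$, then $\beta_m$ would be homotopic to a path near $E$, and hence to a path in $\T$. Therefore the orbits of $x$ and $y$ stay away from $E$, and $\s$ and $\t$ are bounded.

There are loops $\alpha_m$ in $\C\setminus K_i$, based at $b$ and taken from a finite set, such that $\phi(\alpha_m)$ is homotopic to $\ell\cdot\hat\beta_m\cdot\ell^{-1}$. The lift of $\hat\beta_m$ under $G^m$ that starts at $x^m(\s)$ ends at $x^m(\t)$. By Lemma~\ref{lem_rays}(b), the lift of $\alpha_m$ under $f^m$ that starts at $z^m(\s)$ ends at $z^m(\t)$. By Proposition~\ref{prop_exp}, the hyperbolic distance between these two points tends to zero. So $z(\s)=z(\t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_semi}]
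Part (a) is in Lemma~\ref{lem_limit}. Part (b) and the ``if'' direction of (c) are in Lemma~\ref{lem_rays}. Suppose that $x\neq y$ and $\xi(x)=\xi(y)$. By Lemma~\ref{lem_limit}, all points of this fibre are regular.

For $u\in\T$, replace each of the paths $t\mapsto h_t(u)$, $m\leq t\leq m+1$, by its geodesic, and concatenate them. By \eqref{eq_tracks}, this gives a path $\gamma(u)$ from $h_0(u)$ to $\xi(u)$ of length at most $C$. If $u$ is regular, then the lift of $\gamma(B^k(u))$ under $g^k$ that starts at $h_k(u)$ ends at $\xi(u)$. Define a path $\alpha_k$ in $X_0$ by
\[h_0(\alpha_k)=\gamma(B^k(x))\cdot\gamma(B^k(y))^{-1}.\]
It has bounded size. Since $\xi(x)=\xi(y)$, its lift under $G^k$ that starts at $x$ ends at $y$.

After joining their endpoints to $-1$ along $\T$, the paths $\alpha_k$ represent finitely many classes in $\pi_1(X_0,-1)$. By van Kampen's theorem, each $\alpha_k$ is therefore homotopic to a concatenation of $N$ paths of bounded size, with $N$ independent of $k$. Each of these paths has its endpoints on $\T$ and lies in one of the sets $\overline{H_i}\setminus K$. Lift this concatenation under $G^k$, starting at $x$. We obtain paths $\alpha_k^1,\dots,\alpha_k^N$ that join successive points
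\[x=u_k^0,\ u_k^1,\ \dots,\ u_k^N=y\]
of $\T$, and each of them lies in one closed hemisphere.

For $0\leq m\leq k$, the path $h_{k-m}(G^m(\alpha_k^j))$ is a lift under $g^{k-m}$ of a path of bounded size. By \eqref{eq_tracks}, it follows that
\[|G^m(\alpha_k^j)|\leq C\qquad\text{and}\qquad\dist(\xi(u_k^j),\xi(x))\leq C\Lambda^{-k}.\]
Pass to a subsequence so that $u_k^j\to x_j$ for each $j$, and so that the hemisphere containing $\alpha_k^j$ depends only on $j$. Then $\xi(x_j)=\xi(x)$. So $x_j$ is regular, and every iterate of $B$ is continuous at $x_j$.

Fix $j$ and $m$. For large $k$, extend $G^m(\alpha_k^j)$ by short arcs of $\T$ to a path from $B^m(x_{j-1})$ to $B^m(x_j)$. These paths lie in finitely many homotopy classes. By a diagonal argument, we may assume that for each $m$ the class is eventually constant in $k$. Let $\beta_m$ represent it. Then the paths $\beta_m$ have bounded size, and $\beta_m$ is homotopic to a lift of $\beta_{m+1}$. By Lemma~\ref{lem_hemisphere}, either $x_{j-1}=x_j$, or these two points are bounded addresses with the same landing point for $f_1$ or for $f_2$. Deleting repetitions gives the required chain.
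\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Combine Propositions~\ref{prop_sufficient} and~\ref{prop_necessary}.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm_simple} and~\ref{thm_type}]
The existence statements in Theorem~\ref{thm_simple} follow from Theorem~\ref{thm_main} and Proposition~\ref{prop_compatible}. Indeed, $e^z+\kappa$ is affinely equivalent to $\exp$, and every cosine map is affinely equivalent to $\cosh=\cosh^*$.

Let $g$ be a mating of two cosine maps, normalised so that $\E=\{0,\infty\}$. It is a branched covering with four critical values, and all their preimages are simple critical points. So $g\circ\exp$ is a universal covering of the orbifold with signature $(2,2,2,2)$. Hence it equals $M(\wp(\,\cdot+c))$ for a lattice containing $2\pi i$. Conjugating $g$ by a linear map removes the constant $c$.

For Theorem~\ref{thm_type}, let $f$ be as in Proposition~\ref{prop_incompatible}. For small $\varepsilon>0$, the function $\varepsilon f$ maps the closed unit disc into $\D$, and $S(\varepsilon f)\subset\D$. So it is hyperbolic. By Proposition~\ref{prop_compatible}, it is not compatible with any cosine map, and the claim follows from Theorem~\ref{thm_main}.
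\end{proof}

\end{document}
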